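\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cT}{{\cal T}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Conformally Invariant Random Solutions}\\[1ex]
{\Large\bf of Two Dimensional Magnetohydrodynamics}

\vspace{5ex}
ABSTRACT
\end{center}

\noindent
We ask which logarithmic conformal solutions of the Hopf equations of 2-dimensional magnetohydrodynamics are the correlators of a random flow. The fields are taken to be M\"obius invariant up to an arbitrary polynomial condensate, with no Gaussian or closure assumption. A negative dimension must then be a multiple of $1/2$. We prove that at the Kraichnan value $\D_\psi=-1$, and below it, every solution with $\D_A=\D_\psi$ is Alfv\'enic. There is no non-trivial solution at these values if the magnetic potential $A$ vanishes or has dimension zero, which are the assignments proposed by Skoulakis and Thomas. At the one remaining value, $\D_\psi=-1/2$, we construct infinitely many non-Gaussian logarithmic solutions of all the Hopf equations of the complete four-field system. They are built from a random hierarchy of rotating discs.

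\section{Introduction to conformal turbulence and its logarithmic solutions}

A fluid stirred at very high Reynolds number is best described by a stationary probability distribution of flows. In two dimensions, conservation of enstrophy suggests a cascade to small scales with Kraichnan's spectrum $E(k)\sim k^{-3}$ [1]. Stationarity is expressed by the Hopf equations
\begin{equation}\label{hopf0}
\sum_{p=1}^N\la O_1\cdots\dot O_p\cdots O_N\ra=0 ,
\end{equation}
in which the time derivatives are eliminated by the equations of motion.

Polyakov [2] proposed to solve this hierarchy by taking the stream function $\psi$ to be a primary field of dimensions $(\D_\psi,\D_\psi)$, so that $E(k)\sim k^{4\D_\psi+1}$. He allowed the physical correlators to contain additional analytic terms, due to a large scale condensate. Falkovich and Hanany [3] argued that the higher conserved quantities select $\D_\psi=-1$, and that minimal models cannot supply this solution. Flohr [4] then proposed a logarithmic theory with this dimension.

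The method was carried over to magnetohydrodynamics (MHD) in [5,6], and logarithmic theories were brought in by Rahimi Tabar and Rouhani [7]. The work closest to ours is that of Skoulakis and Thomas [8]. They placed two limits of the four-field system inside Flohr's model, keeping $\D_\psi=-1$ and giving the magnetic scalar dimension zero. These proposals rest on fusion rules, and they do not show that the correlators are the moments of a random flow.

Later work has left this question open. Oz [9] argued from exact flux relations that turbulent statistics is not conformally covariant, with the 2-dimensional enstrophy cascade as the one possible exception. On the rigorous side, white noise vorticity is stationary for the Euler equations [10], and other independently scattered vorticities are infinitesimally invariant [11]. The invariance of Gaussian measures on the torus is studied in [12].

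To pose the question precisely, let $G=PSL(2,\mathbb C)$. A field of dimension $\D$ and its test functions transform as
\[
\psi\to|g'|^{2\D}\,\psi\circ g,\qquad h\to|g'|^{2-2\D}\,h\circ g .
\]
Let $P$ be a finite dimensional $G$-invariant space of smooth fields, and let $\cD$ be the test functions on the sphere which annihilate $P$. A {\it conformal field} is a family of real random variables $\psi(h)$, linear in $h\in\cD$, whose law is $G$-invariant. We require $\|\psi(h)\|_p\le C_p\|h\|_{C^\ell}$ for some $\ell$ and all $p<\infty$, where $\|\cdot\|_p$ is the $L^p$ norm in probability. For several fields, the joint law is to be invariant.

The {\it physical field} in a disc $U\subset\mathbb C$ is a random distribution, obeying the same bounds, which agrees with the conformal field on the functions of $\cD$ supported in $U$. It is thus fixed up to a random element of $P$, the {\it condensate}. The law of the condensate and its correlation with the rest of the field are arbitrary.

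This definition quantizes negative dimensions. Suppose $\D<0$ and $P=0$. For an approximate identity $\kappa_r=r^{-2}\kappa(\cdot/r)$ we have $\|\psi(\kappa_r)\|_2\propto r^{-2\D}\to0$. By translation invariance $\psi(h)=\lim\psi(h*\kappa_r)=0$. If $P\ne0$, translations and dilations force it to consist of polynomials and to contain $1$. Inversion then puts $|z|^{-4\D}$ in $P$. Since inversion must preserve $P$, it follows that
\begin{equation}\label{quant}
\D=-n/2,\qquad P=P_n={\rm span}\{z^i\bar z^j:\ 0\le i,j\le n\}
\end{equation}
for an integer $n$. For dimension zero we take $P=P_0$, the constants.

There is a Gaussian example for every $n\geq0$. Its covariance is
\begin{equation}\label{log}
\int|\hat h(k)|^2|k|^{-2n-2}d^2k\ \propto\ \iint h(z)h(w)\,|z-w|^{2n}\ln|z-w| .
\end{equation}
This is invariant because $|gz-gw|^2=|g'(z)||g'(w)||z-w|^2$, and the extra terms from the logarithm lie in $P_n$ in one of the variables. The shift of the correlator by a polynomial is the Jordan structure of a logarithmic theory, with the condensate as partner. The case $n=1$ is white noise vorticity, and $n=2$ has the Kraichnan spectrum.

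In the next section we decide which of the dimensions (\ref{quant}) the Hopf equations allow. Theorem 1 treats $n\ge2$. It finds the solutions with the Kraichnan spectrum and shows that they require a different magnetic dimension from that of [8]. Theorem 2 treats $n=1$, where all the magnetic scalars can have dimension zero and no simplifying limit is needed.

\section{Logarithmic random solutions of the MHD equations}

Ideal MHD with no dependence on the third coordinate involves four scalars [5]. These are $\psi$, the magnetic potential $A$, and the third components $V,B$ of the velocity and magnetic field. Put $\{f,g\}=\pa_2f\,\pa_1g-\pa_1f\,\pa_2g$, $\omega=-\pa^2\psi$ and $\Omega=-\pa^2A$. In Alfv\'en units,
\begin{equation}\label{mhd}
\begin{aligned}
\dot\omega+\{\psi,\omega\}&=\{A,\Omega\},&\qquad \dot A+\{\psi,A\}&=0,\\
\dot V+\{\psi,V\}&=\{A,B\},& \dot B+\{\psi,B\}&=\{A,V\}.
\end{aligned}
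\end{equation}
The limits studied in [8] are perpendicular flow, $A=V=0$, and parallel flow, $B=V=0$.

An {\it observable} is one of $\omega(f),A(f),V(f),B(f)$, where $f$ is supported in $U$ and is such that the condensate drops out. We regularize its time derivative by convolving every field in the brackets with a radial mollifier supported in radius $a$. This is point splitting averaged over directions. The fields are a {\it solution} if the left side of (\ref{hopf0}) tends to zero as $a\to0$ whenever the supports of the observables are disjoint.

\head{Theorem 1.} {\it Let $\D_\psi=-n/2$ with $n\ge2$, and suppose that the Hopf equations with $N=3$ hold in some disc $U$.

(a) If $\D_A=\D_\psi$, then almost surely one of $\psi+A$ and $\psi-A$ lies in $P_n$.

(b) If $A=0$ or $\D_A=0$, then almost surely $\psi$ lies in $P_n$.

\noindent Conversely, any jointly conformal fields with $(A,B)=\pm(\psi,V)$ solve all the Hopf equations.}
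\medskip

The converse is the classical equipartition solution [13]: the regularized brackets in (\ref{mhd}) cancel identically. Taking Gaussian fields (\ref{log}), with $n=2$ for $\psi$ and $n=0$ for $V$, gives a solution with the Kraichnan spectrum and $\D_B=0$.

For the direct statement, the physical idea is that large scale strain distorts small eddies, which is the non-locality discussed in [1,14]. We show that conformal symmetry leaves nothing to balance this distortion. We first prove (a).

\head{Consequences of the symmetry.}
Put $\psi^\pm=\psi\pm A$. Given a point $x$ and a scale $r$, define
\[
\tilde\psi^\pm(y)=r^{-n}\psi^\pm(x+ry),\qquad h^{x,r}(y)=r^{-n-2}h\big((y-x)/r\big),
\]
so that $\tilde\psi^\pm(h)=\psi^\pm(h^{x,r})$. If $Y$ is a function of the conformal fields, $Y(x,r)$ denotes the same function of $\tilde\psi^\pm$. Its law does not depend on $x$ or $r$. We write $\overline Y$ for the conditional expectation given the $G$-invariant events, so no ergodicity is assumed.

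\head{Lemma 1.} {\it Let $Y$ have all moments. Let $g_r,g$ be random functions supported in a fixed compact set, with $\int\|g\|_4\,dx<\infty$ and $\int\|g_r-g\|_4\,dx\to0$. Then $\int g_r(x)Y(x,r)\,dx\to\overline Y\int g$ in $L^2$ as $r\to0$.}
\medskip

{\it Proof.} Moore's theorem [15] states that a vector in a unitary representation of $G$ which is fixed by a non-compact closed subgroup is fixed by $G$. Translation invariant events are therefore $G$-invariant. For non-random $g_r=g$, a dilation turns the claim into the mean ergodic theorem for translations. The convergence also holds in $L^4$, since higher moments are bounded. The claim follows for finite sums of non-random functions with random coefficients. These are dense, and $\|\int gY\,dx\|_2\le\|Y\|_4\int\|g\|_4\,dx$. $\square$

\head{Lemma 2.} {\it Let $F=\psi^\pm(h)$, where $h\in\cD$ has compact support in the plane, and let $x$ range over a compact set disjoint from that support. Let $Y$ be a product of three factors $\psi^\pm(h_i^{x,s_i})$, with fixed compactly supported $h_i\in\cD$ and $s_i\le s\le1$. Then $|\la FY\ra|\le Cs^{1/2}$.}
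\medskip

{\it Proof.} We may take $x=0$ and $s$ small. Let $W_b$ be the unitary operator induced by $z\mapsto z/(1+bz)$. Let $W$ be its average against an even, smooth probability density $\eta_L=L^{-2}\eta(\cdot/L)$ supported in $|b|\le L$, where $1\le L\ll1/s$.

After rescaling by $s_i$, the map changes $h_i$ by $O(|b|s_i)$ in $C^\ell$. H\"older's inequality gives $\|WY-Y\|_2\le CLs$.

Inversion turns these maps into translations, and turns $h$ into a compactly supported $h_*\in\cD$. Hence $\|WF\|_2=\|\psi^\pm(\eta_L*h_*)\|_2$. The moments of $h_*$ of degree at most $n$ vanish. Taylor expansion of $\eta_L$ therefore gives $\eta_L*h_*=L^{-1}h_L^{0,L}$, where the $h_L\in\cD$ are bounded in $C^\ell$ and supported in a fixed disc. Thus $\|WF\|_2\le C/L$.

Since $W$ is self-adjoint, $|\la FY\ra|\le C(L^{-1}+Ls)$. Take $L=s^{-1/2}$. $\square$
\medskip

Let $\cT$ be the compactly supported test functions whose moments of degree less than $4n$ vanish. These are the sums of derivatives of order $4n$ of test functions. The corresponding derivatives of $\psi^\pm$ are stationary. By the Bochner--Schwartz theorem, their covariance on any invariant event is given by spectral measures. Dilations exclude an atom at $k=0$, and together with rotations they determine the rest. So for $h,h'\in\cT$,
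\begin{equation}\label{cov}
\overline{\psi^\sigma(h)\psi^\tau(h')}=C^{\sigma\tau}\int\hat h\,\hat h'^{\,*}\,|k|^{-2n-2}d^2k ,
\end{equation}
where $C$ is an invariant random matrix, real, symmetric and positive semi-definite. On the event $C^{\sigma\sigma}=0$, the field $\psi^\sigma$ is a polynomial in both charts $z$ and $1/z$, and so lies in $P_n$. We must therefore show that $C^{++}C^{--}=0$.

\head{The equation of motion at small scales.}
Choose an even mollifier $\kappa$ whose moments of degrees $1,\dots,2n$ vanish. For multi-indices $|\beta|\le2n$, write
\begin{equation}\label{taylor}
T^\sigma_\beta(x,r)=\pa^\beta(\kappa_r*\psi^\sigma)(x),\qquad
\tilde\psi^\sigma(y)=\sum_\beta r^{|\beta|-n}\,T_\beta^\sigma\,\frac{y^\beta}{\beta!}+\varrho^\sigma(y).
\end{equation}
The remainder $\varrho^\sigma$ is unchanged when a polynomial of degree at most $2n$ is added to $\psi^\sigma$. It thus depends only on the conformal field. Likewise
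\begin{equation}\label{incr}
T^\sigma_\beta(x,r/2)-T^\sigma_\beta(x,r)=r^{n-|\beta|}\,\delta^\sigma_\beta(x,r),
\end{equation}
where $\delta^\sigma_\beta$ is $\psi^\sigma$ tested against a fixed element of $\cD$.

For $|\beta|=1$ the increments (\ref{incr}) are summable over dyadic scales, because $n\ge2$. Hence $u^\pm=(\pa_2\psi^\pm,-\pa_1\psi^\pm)$ are functions with all moments, and so are $\nabla\varrho^\pm$. The limit $a\to0$ therefore gives ordinary products.

The first two equations of (\ref{mhd}) are equivalent to the curls of the Els\"asser equations $\dot u^\pm+u^\mp\cdot\nabla u^\pm+\nabla\Pi=0$. For $\omega^\pm=-\pa^2\psi^\pm$ and $w=(\pa_2f,-\pa_1f)$, these read
\[
\dot\omega^\pm(f)=\cN_f(\psi^\pm,\psi^\mp),\qquad \cN_f(\psi^+,\psi^-)=\int u_i^+u_j^-\,\pa_jw_i .
\]
Fix $\varphi,\varphi'\in\cT$ with disjoint supports, and put
\[
q=\omega^+(\varphi)\,\omega^+(\varphi') .
\]
The factors of $q(x,r)$ are $r^2\omega^+(\varphi^{x,r})$ and $r^2\omega^+(\varphi'^{\,x,r})$. The first has time derivative $r^{n-2}\cN_\varphi(\tilde\psi^+,\tilde\psi^-)$, and similarly for the second.

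We insert (\ref{taylor}) in these derivatives. Terms containing two polynomials vanish, since $\varphi,\varphi'\in\cT$. The linear part of $\tilde\psi^+$ drops out because $u^-$ is divergence free. The linear part of $\tilde\psi^-$ translates the two test functions. With $u_r=\kappa_r*u^-$, the result is
\begin{equation}\label{qdot}
\dot q(x,r)=-u_r\cdot\nabla_xq+\sum_\sigma\sum_{2\le|\beta|\le2n}r^{|\beta|-2}\,T_\beta^\sigma\,Y_\beta^\sigma(x,r)+r^{n-2}Z(x,r).
\end{equation}
Here
\begin{align*}
Y^-_\beta&=\cN_\varphi(\psi^+,y^\beta/\beta!)\,\omega^+(\varphi')+(\varphi\leftrightarrow\varphi'),\\
Y^+_\beta&=\cN_\varphi(y^\beta/\beta!,\psi^-)\,\omega^+(\varphi')+(\varphi\leftrightarrow\varphi'),\\
Z&=\cN_\varphi(\varrho^+,\varrho^-)\,\omega^+(\varphi')+(\varphi\leftrightarrow\varphi').
\end{align*}
All three depend only on the conformal fields and have all moments. Each $Y_\beta^\sigma$ is a sum of products of two fields tested against elements of $\cD$.

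\head{The limit of the Hopf equation.}
Take $f,\chi\in\cT$ with disjoint supports in $U$, and set $F=\omega^-(f)$. For small $r$, the three-point Hopf equation integrated over $x$ gives
\begin{equation}\label{three}
\Big\la\dot F\int\chi\,q(x,r)\,dx\Big\ra+\Big\la F\int\chi\,\dot q(x,r)\,dx\Big\ra=0 .
\end{equation}
Fix a small $r_0$, put $r_l=2^{-l}r_0$, and let $r=r_J$ with $J\to\infty$.

Since $\int\chi=0$, Lemma 1 shows that the first term of (\ref{three}) and the contribution of $Z$ tend to zero. The first term of (\ref{qdot}) contributes $\la F\int q\,u_r\cdot\nabla\chi\ra$. This tends to $\la F\,\overline q\int u^-\cdot\nabla\chi\ra=0$.

For the remaining terms fix $j<J$. By (\ref{incr}),
\[
r^{|\beta|-2}T^\sigma_\beta(x,r)=r^{|\beta|-2}T^\sigma_\beta(x,r_j)+\sum_{l=j}^{J-1}(r/r_l)^{|\beta|-2}\,r_l^{\,n-2}\,\delta^\sigma_\beta(x,r_l).
\]
The coefficients in the sum are at most $1$. By Lemma 2, the sum contributes at most $C\sum_{l\ge j}r_l^{1/2}$ to (\ref{three}), uniformly in $J$. The first term contributes nothing in the limit if $|\beta|>2$, and Lemma 1 applies to it if $|\beta|=2$. Letting $J\to\infty$ and then $j\to\infty$, we obtain
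\begin{equation}\label{limit}
\sum_\sigma\sum_{|\beta|=2}\Big\la F\ \overline{Y^\sigma_\beta}\ \psi^\sigma(\pa^\beta\chi)\Big\ra=0 .
\end{equation}
The condensate has disappeared, and (\ref{limit}) can be evaluated from (\ref{cov}).

\head{The response to strain.}
Let $\Theta^\pm$ be quadratic forms, with velocity fields $M^\pm y$, and put $S^\pm(k)=k\cdot M^\pm k/|k|^2$. The sum $\sum\overline{Y^\sigma_\beta}\,\pa^\beta\Theta^\sigma$ is the conditional mean rate of change of $q$ under the linear equation
\[
\dot u^+=-(M^-y\cdot\nabla)u^+-M^+u^--\nabla\Pi .
\]
The matrices $M^\pm$ are traceless. For the amplitudes $\alpha^\pm=|k|\hat\psi^\pm$, the equation therefore becomes
\[
\dot\alpha^+=\big((M^-)^Tk\big)\cdot\nabla_k\alpha^++S^+\alpha^- .
\]
By (\ref{cov}) these amplitudes have spectral densities $C^{\sigma\tau}|k|^{-2n}$. Parseval's identity and an integration by parts in $k$ give
\begin{equation}\label{resp}
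\begin{aligned}
\sum_{\sigma,|\beta|=2}\overline{Y^\sigma_\beta}\,\pa^\beta\Theta^\sigma
&=\int\big(-2nC^{++}S^-+2C^{+-}S^+\big)|k|^{2-2n}\hat\varphi\,\hat\varphi'^{\,*}\,d^2k\\
&=-2nC^{++}\,{\cal L}\Theta^-+2C^{+-}\,{\cal L}\Theta^+ .
\end{aligned}
\end{equation}
The last line defines a homogeneous second order operator ${\cal L}$ with constant coefficients. It annihilates $|y|^2$, since $S=0$ for a rigid rotation.

We can arrange that ${\cal L}\ne0$. A homogeneous symbol which is smooth for $k\ne0$ and is not a polynomial has a kernel which is non-zero somewhere away from the origin. Take $\varphi,\varphi'$ to be $\pa_1^{4n}$ of two bump functions. Then ${\cal L}(y_1y_2)$ pairs the bumps through the symbol $k_1^{8n}(k_1^2-k_2^2)|k|^{-2n}$, so it is non-zero for suitably placed narrow bumps.

Next, (\ref{cov}) gives
\[
\overline{F\,\psi^\sigma({\cal L}\chi)}=C^{-\sigma}\gamma,\qquad \gamma=\int\hat f\,(\widehat{{\cal L}\chi})^*\,|k|^{-2n}d^2k ,
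\]
where $C^{-\sigma}$ means $C^{--}$ or $C^{-+}$. The symbol of ${\cal L}$ is a non-zero harmonic quadratic, so it is not divisible by $|k|^2$. The same argument then provides $f,\chi$ with $\gamma\ne0$. By homogeneity their supports can be shrunk into $U$.

Substituting (\ref{resp}) in (\ref{limit}), we arrive at
\begin{equation}\label{key}
\big\la\,n\,C^{++}C^{--}-(C^{+-})^2\,\big\ra=0 .
\end{equation}
Positivity gives $(C^{+-})^2\le C^{++}C^{--}$. As $n\ge2$, it follows that $C^{++}C^{--}=0$ almost surely. This proves (a). It also proves (b) for $A=0$, when $\psi^+=\psi^-=\psi$.

\head{A magnetic potential of dimension zero.}
Take $f_1,f_2,f_3\in\cT$ with disjoint supports in $U$. The Hopf equation for the observables $\omega(f_p)$ reads $H=\Lambda$. Here $H$ collects the terms $\cN_{f_p}(\psi,\psi)$, and $\Lambda$ is the limit as $a\to0$ of the regularized Lorentz terms $\cN_{f_p}(A,A)$. This limit exists because that of $H$ does.

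Now replace each $f_p$ by $r^2f_p^{x,r}$, with $x\in U$. The Lorentz terms do not see the constant condensate of $A$, and a dilation only rescales $a$. So $\Lambda$ is multiplied by exactly $r^{-n-2}$. On the other hand, the expansion which gave (\ref{qdot}), together with (\ref{incr}), shows that $H=O(r^{-1})$. Letting $r\to0$ gives $\Lambda=0$, and hence $H=0$ for the original test functions. These are the only Hopf equations used above when $A=0$, so $\psi\in P_n$. This completes the proof of Theorem 1. $\square$
\medskip

The theorem is unaffected by a smooth stirring force. The force may have finite moments of all derivatives, or be white in time with a smooth covariance. Each term which it adds to (\ref{three}) either contains $\int\chi q\,dx$, or pairs a smooth function with $r^2\varphi^{x,r}$ or $r^2\varphi'^{\,x,r}$. All of these tend to zero. In the comparison of $H$ with $\Lambda$ the extra terms stay bounded. Thus states which carry a flux are included.

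Special conformal symmetry is essential. A Gaussian shear flow $\psi(e\cdot x)$, with one dimensional spectral density $|k|^{-5}$ and a uniformly random direction $e$, is steady. It has the Kraichnan spectrum and is invariant under translations, rotations and dilations modulo $P_2$.

\head{A random family of circles.}
We turn to $n=1$, the value at which (\ref{key}) would be an identity for $A=0$. For a disc $D$ with centre $c$ and radius $R$, put
\[
Q_D(z)=\frac{R^2-|z-c|^2}{R},\qquad \psi_D=\max(Q_D,0).
\]
The function $Q_D\in P_1$ is inversely proportional to the hyperbolic density of $D$, so it transforms with dimension $-1/2$. At the same time, $\psi_D$ describes a rigid rotation of $D$, with angular velocity $2/R$, in fluid at rest. Such a rotation carries smaller discs along without deforming them.

Radial vortices moving in a background flow are a known source of exact Euler solutions [16], and sums over signed discs or loops are known to give conformal fields [17]. To combine the two ideas we need circles which never cross and whose law survives the rotations. The following construction is modelled on the Markovian tiling of [18], and uses the mass transport argument of [19].

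\head{Lemma 3.} {\it There is a non-empty, $G$-invariant random family of circles on the sphere with these properties.

(i) The planes which they bound in hyperbolic space $\mathbb H^3$ are at mutual distance at least $d_0>0$.

(ii) Given that a circle belongs to the family, in the Palm sense, the circles on its two sides are independent. The law on each side is invariant under the M\"obius maps preserving that side.}
\medskip

{\it Proof.} There exists a compact orientable hyperbolic 3-manifold with non-empty, connected, totally geodesic boundary [20]. Let $\Gamma\subset G$ be its fundamental group and $K\subset\mathbb H^3$ its universal cover. The faces of $K$ are complete planes at mutual distance at least some $d_0>0$, and $\Gamma$ permutes them transitively. The stabilizer $\Gamma_0$ of a face is cocompact in the stabilizer $G_0\simeq PSL(2,\mathbb R)$ of the half-space it bounds.

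Call the sets $gK$, labelled by $G/\Gamma$, blocks. To {\it fill} a half-space, choose a block in it which has the bounding plane as a face, using the invariant probability on $G_0/\Gamma_0$. Then repeat independently beyond each of the other faces, and so on. The blocks tile the half-space and their adjacency graph is a tree.

Define a $G$-invariant measure $\mu$ on tilings with a marked block $b$, by choosing $b$ from Haar measure on $G/\Gamma$ and filling beyond all its faces. If we also sum over a marked face of $b$, the pair (block, face) has Haar measure on $G/\Gamma_0$. This decomposes into the invariant measure on $G/G_0$ and the probability on $G_0/\Gamma_0$. The resulting measure is therefore that of an invariantly chosen oriented plane, with its two sides filled independently. It is symmetric under reversal of the orientation. Hence, for non-negative functions $\Phi$ of the tiling and two adjacent blocks,
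\begin{equation}\label{mtp}
\int\sum_{b'}\Phi(b,b')\,d\mu=\int\sum_{b'}\Phi(b',b)\,d\mu .
\end{equation}
Moving the mark step by step along the tree extends (\ref{mtp}) to all pairs of blocks.

Restrict $\mu$ to the event that $b$ contains a point $o$. This event has finite positive measure, proportional to the volume of the manifold. Applying (\ref{mtp}) to $1_{o\in b}1_{o'\in b'}$ times a function of the tiling shows that the normalized law of the tiling does not depend on $o$. It is therefore $G$-invariant, and its faces satisfy (i). Applying (\ref{mtp}) to $1_{o\in b}$ times a sum over the faces of $b'$ identifies the Palm measure with the measure on oriented planes just described. This gives (ii). $\square$
\medskip

Property (i) has two consequences in the plane. First, only a bounded number of circles of radius at least $r$ can meet a disc of radius $r$. Indeed, their planes all meet a hyperbolic ball of bounded radius above that disc. Second, two circles of radius at least $r$ are at Euclidean distance at least $c_0r$, for a constant $c_0>0$. This follows from the formula
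\[
\cosh d=\frac{\big|R_1^2+R_2^2-|c_1-c_2|^2\big|}{2R_1R_2}
\]
for the distance $d$ between their planes.

Give the discs bounded by these circles independent, identically distributed, bounded marks $(m^\psi,m^A,m^V,m^B)$. We require $m^\psi$ to be symmetric and independent of the triple $(m^A,m^V,m^B)$, and the triple to be symmetric under an overall change of sign. The law is otherwise arbitrary. Set
\begin{equation}\label{fields}
\psi=\sum_Dm_D^\psi\,\psi_D,\qquad X=\sum_Dm^X_D\,1_D\quad(X=A,V,B).
\end{equation}

\head{Theorem 2.} {\it The sums (\ref{fields}) define conformal fields with
\[
\D_\psi=-\tfrac12,\qquad \D_A=\D_V=\D_B=0 .
\]
For any disc $U$, the sums over the circles which meet $U$ are physical fields in $U$. They solve the Hopf equations of the full system (\ref{mhd}) for every $N$.}
\medskip

{\it Proof.} A circle which misses $U$ contributes an element of $P_1$ or $P_0$ in $U$, so it affects only the condensate. Among the circles meeting $U$, there are $O(4^j)$ of radius about $2^{-j}$. Each contributes $O(4^{-j})\sup|h|$ to a field tested against $h$. There are $O(1)$ circles of radius at least $1$, each contributing $O(1)\sup|h|$. The squares of these contributions have a sum bounded by a non-random multiple of $\sup|h|^2$. Khintchine's inequality, applied to the marks, gives convergence and all the moment bounds.

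The same holds on the sphere, because any element of $\cD$ is a sum of two elements of $\cD$ supported in discs. A M\"obius map may exchange the inside and the outside of a circle. This replaces $\psi_D$ by $\psi_D-Q_D$ and $1_D$ by $1-1_D$. Modulo condensates it only reverses the sign of the triple of marks, so the joint law is $G$-invariant.

Now take observables $O_1,\dots,O_N$ whose supports are at distance at least $4R_0$ from each other, and let $a$ be small. For fixed $a$, the mollified series converge with all their derivatives in every $L^p$. We may therefore condition on the circles and expand (\ref{hopf0}) in the marks. A term survives the average only if each disc in it occurs at least twice. Each bracket in $\dot O_p$ involves a pair of discs $D,D'$.

If $D=D'$, the bracket is taken between two functions which are radial about the same centre. It vanishes.

If $D\ne D'$, each of the two discs must also occur in some $O_q$ with $q\ne p$. Each then meets two of the supports, up to an error $a$, and so has radius at least $R_0$. There are boundedly many such discs, and their circles are at least $c_0R_0$ apart.

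For $a\ll c_0R_0$, all brackets between two such discs vanish if the discs are disjoint. Suppose instead that $D'\subset D$. Near $D'$ the mollified $1_D$ and $\pa^2\psi_D$ are constant, and the mollified $\psi_D$ is $Q_D$ plus a constant. The only brackets left are those of $\psi_D$ with the fields of $D'$. They rotate $D'$ about the centre of $D$ with angular velocity $2m_D^\psi/R_D$, and they converge as $a\to0$.

Let $\pa_D$ be the derivative with respect to the angle of a rotation of all the marked circles inside $D$ about its centre. Including the circles of radius less than $R_0$ in this rotation adds only terms of zero mean. By the Leibniz rule, the left side of (\ref{hopf0}) thus tends to
\begin{equation}\label{rot}
\Big\la\sum_D\frac{2m_D^\psi}{R_D}\ \pa_D(O_1\cdots O_N)\Big\ra ,
\end{equation}
where the sum is over the circles of radius at least $R_0$ which meet $U$. The derivative exists in every $L^p$, since the rotation can be moved onto the test functions in the sum over the contents of $D$.

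Condition on $D$, on its marks, and on everything outside it. By Lemma 3(ii) the law of the contents is rotation invariant. The conditional mean of $O_1\cdots O_N$ is then independent of the angle, and (\ref{rot}) vanishes. $\square$
\medskip

The two-point functions are fixed by the symmetry to have the form (\ref{log}). They are proportional to $|z|^2\ln|z|$ for $\psi$ and to $-\ln|z|$ for $A,V,B$, with coefficients proportional to the variances of the marks. The kinetic spectrum is $k^{-1}$.

The higher correlators contain more information. Write a tested field as $\sum m_Dx_D$. Its fourth cumulant is
\[
\big(\la m^4\ra-3\la m^2\ra^2\big)\Big\la\sum x_D^4\Big\ra+3\la m^2\ra^2\,{\rm Var}\Big(\sum x_D^2\Big).
\]
Varying $\la m^4\ra>3\la m^2\ra^2$ at fixed variance therefore gives infinitely many distinct non-Gaussian solutions with the same two-point functions. Setting $m^A=m^V=0$ gives perpendicular flow, and setting $m^B=m^V=0$ gives parallel flow.

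One may also introduce an infrared scale by keeping all the circles of radius at most $L$. The fields are then homogeneous and isotropic in the whole plane. The proof above gives the Hopf equations for arbitrary test functions with disjoint supports, including those which see the condensate.

\section{Conclusions}

For conformal random fields, the question raised by [8] has a complete answer. In perpendicular flow, and in parallel flow with $\D_A=0$, a non-trivial solution with $\D_\psi<0$ exists if and only if $\D_\psi=-1/2$. At this value the two limits are special cases of a family of solutions of the whole four-field system. The Kraichnan spectrum does occur when $\D_A=\D_\psi$, the relation suggested by the Alfv\'en effect in [4,7], but only in Alfv\'enic states. For a pure fluid, Theorem 1 removes the exception left open in [9], within the class of fields considered here.

The limits of that class should be stated. We assume that $\psi$ is a scalar random field with finite moments, and that conformal symmetry is exact once the polynomial condensate has been removed. Theorem 1 says nothing about correlators which are not the moments of a probability measure. Nor does it cover the terms with spin allowed in [4], non-polynomial infrared corrections, or logarithmic partners which remain visible to the test functions in $\cD$. Our solutions are unforced, and we claim no cascade for them. The disc solutions have the symmetry $PSL(2,\mathbb C)$, and we have not constructed a Virasoro action on them.

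It would be interesting to classify all the solutions at $\D_\psi=-1/2$, where white noise and the disc fields share a two-point function. Another question is whether the circles can be replaced by conformally invariant random loops, which would bring in local conformal symmetry.

\vspace{2ex}
\begin{center}
{\Large\bf References}
\end{center}

\begin{description}
\item{[1]} R.H. Kraichnan, {\it Phys. Fluids} {\bf 10} (1967) 1417; {\it J. Fluid Mech.} {\bf 47} (1971) 525.
\item{[2]} A.M. Polyakov, {\it Nucl. Phys.} {\bf B396} (1993) 367, hep-th/9212145.
\item{[3]} G. Falkovich and A. Hanany, {\it Phys. Rev. Lett.} {\bf 71} (1993) 3454, hep-th/9301030.
\item{[4]} M.A.I. Flohr, {\it Nucl. Phys.} {\bf B482} (1996) 567, hep-th/9606130.
\item{[5]} G. Ferretti and Z. Yang, {\it Europhys. Lett.} {\bf 22} (1993) 639, hep-th/9212021.
\item{[6]} O. Coceal and S. Thomas, `Conformal models of magnetohydrodynamic turbulence', hep-th/9512022.
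\item{[7]} M.R. Rahimi Tabar and S. Rouhani, hep-th/9507166; hep-th/9606143.
\item{[8]} S. Skoulakis and S. Thomas, `Logarithmic conformal field theory solutions of two dimensional magnetohydrodynamics', cond-mat/9802040.
\item{[9]} Y. Oz, `On scale versus conformal symmetry in turbulence', arXiv:1801.04388.
\item{[10]} S. Albeverio and A.B. Cruzeiro, {\it Commun. Math. Phys.} {\bf 129} (1990) 431; F. Flandoli, {\it Commun. Partial Diff. Eq.} {\bf 43} (2018) 1102.
\item{[11]} F. Grotto and G. Peccati, `Infinitesimal invariance of completely random measures for 2D Euler equations', arXiv:2110.05206.
\item{[12]} J. Bedrossian and M. Latocca, `Non-invariance of Gaussian measures under the 2D Euler flow', arXiv:2307.04214; Z. Liu, `On the classification of invariant Gaussian measures for the 2D Euler equation', arXiv:2608.01019.
\item{[13]} S. Chandrasekhar, {\it Proc. Natl. Acad. Sci. USA} {\bf 42} (1956) 273.
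\item{[14]} G. Falkovich and V. Lebedev, {\it Phys. Rev.} {\bf E50} (1994) 3883.
\item{[15]} C.C. Moore, `Ergodicity of flows on homogeneous spaces', {\it Amer. J. Math.} {\bf 88} (1966) 154.
\item{[16]} N. Crouseilles and E. Faou, `Quasi-periodic solutions of the 2D Euler equation', arXiv:1203.3565.
\item{[17]} B. Freivogel and M. Kleban, {\it JHEP} {\bf 12} (2009) 019; F. Camia, A. Gandolfi and M. Kleban, `Conformal correlation functions in the Brownian loop soup', arXiv:1501.05945.
\item{[18]} N. Curien and W. Werner, `The Markovian hyperbolic triangulation', {\it J. Eur. Math. Soc.} {\bf 15} (2013) 1309.
\item{[19]} D. Aldous and R. Lyons, `Processes on unimodular random networks', {\it Electron. J. Probab.} {\bf 12} (2007) 1454.
\item{[20]} S. Kojima and Y. Miyamoto, `The smallest hyperbolic 3-manifolds with totally geodesic boundary', {\it J. Diff. Geom.} {\bf 34} (1991) 175.
\end{description}

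\end{document}
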